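\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rf}{\mathcal{R}_{\mathrm{fin}}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\w}{\mathrm{w}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The generalized presentation of $\Aut(F_\omega)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogopolski and Singhof on the generalized presentation of $\Aut(F_\omega)$, in both its topological and its algebraic form. The topological form extends to free groups of arbitrary infinite rank.
\end{abstract}

\tableofcontents

\section{Introduction}

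Let $F_\omega$ be the free group of countably infinite rank. Finite products of elementary Nielsen automorphisms form only a countable subgroup of $\Aut(F_\omega)$. Bogopolski and Singhof proved that suitably restricted {\it infinite products} exhaust the group, and they described the relations among these products both topologically and algebraically \cite[Theorems 4.6.2, 4.8.11 and 4.8.6]{BS}. We reprove these statements, in slightly sharper form, as Theorems~\ref{onto}, \ref{topological} and~\ref{algebraic}.

In Section~\ref{surj} we obtain any given automorphism by approximating it and its inverse in turn. This replaces the refined Nielsen method, the descent argument and the separate treatment of monomial automorphisms in \cite[Sections 4.4--4.6]{BS}. In Section~\ref{main} we prove the topological description directly, in a few lines; in \cite{BS} it is deduced from the algebraic one. At that point the generalized presentation is established, and no presentation of an automorphism group of finite rank has been used.

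The algebraic description is proved in Section~\ref{kernel}, with one infinite product instead of two and with no estimate on the lengths of chains. It requires a presentation of certain stabilizers. In Appendix~A we obtain this by folding graphs, without McCool's complex or Reidemeister--Schreier rewriting. Appendix~B gives a generalized presentation for uncountable rank, a case left open in \cite{BS}.

We quote two basic facts about big free groups and, for the algebraic description only, Gersten's presentation of $\SAut(F_n)$ and the uniqueness of Stallings graphs. No result of \cite{BS} is assumed. Where we keep an argument from that paper, we say so and give it in full.

\section{Big free groups and generalized presentations}

We write $\langle\!\langle R\rangle\!\rangle_G$ for the normal closure of $R$ in $G$, and $[g,h]=ghg^{-1}h^{-1}$. Automorphisms act on the right, and ``fixes a set'' means ``fixes it pointwise''.

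\subsection{Big free groups}

Let $\varLambda$ be a set with a free involution $\lambda\mapsto\lambda^{-1}$. A {\it word} is a map $f:S\to\varLambda$ with finite fibers, where $S$ is a totally ordered set of {\it positions}, taken up to order isomorphism. A {\it cancellation} deletes a set $T\subseteq S$ carrying an involution $*$ such that, for all $t\in T$, we have $f(t^*)=f(t)^{-1}$ and the interval between $t$ and $t^*$ is a $*$-invariant subset of $T$. Words modulo cancellation form the {\it big free group} $\BF(\varLambda)$ under concatenation. The finite words form a free subgroup $\mathcal F(\varLambda)$.

Throughout, $A$ denotes a finite subset of $\varLambda$ with $A=A^{-1}$. Erasing all letters outside $A$ is a homomorphism $\varphi_A:\BF(\varLambda)\to\mathcal F(A)$. We use the following facts \cite[Theorems 3.9$'$ and 3.10]{CC}.
\begin{itemize}
\item[(B1)] Each element has a unique reduced representative, which arises from any other representative by cancellation.
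\item[(B2)] If $\varphi_A(g)=\varphi_A(h)$ for all $A$, then $g=h$.
\end{itemize}
An infinite product of elements is defined by concatenating their reduced representatives, provided that each letter then occurs finitely often.

\subsection{Generalized presentations}

The following notions are from \cite{BS}. A set $\mathcal S\supseteq\varLambda$ of words is {\it admissible} if it is closed under concatenation, inversion and cancellation. It then represents a subgroup $\BF(\varLambda;\mathcal S)$ of $\BF(\varLambda)$. A group topology $\mathfrak T$ on this subgroup is {\it admissible} if the kernels of all $\varphi_A$ are open and $\mathcal F(\varLambda)$ is dense.

Given such $\mathcal S$ and $\mathfrak T$, the tuple $(\varLambda,\mathcal S,\mathfrak T,R)$ is a {\it generalized presentation} of a group $H$ if there is an epimorphism $\BF(\varLambda;\mathcal S)\to H$ whose kernel is the $\mathfrak T$-closure of $\langle\!\langle R\rangle\!\rangle$. It has {\it type} $\kappa$ if $|\varLambda|,|R|\leqslant\kappa$.

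\section{A generalized presentation of $\Aut(F_\omega)$}

Let $X=\{x_1,x_2,\dots\}$ be a basis of $F_\omega$. Put $X^\pm=X\cup X^{-1}$, $X_n=\{x_1,\dots,x_n\}$ and $F_n=F(X_n)$. Our alphabet is
\[\E=\{E_{ab}\mid a,b\in X^\pm,\ a\neq b^{\pm1}\},\qquad E_{ab}^{-1}=E_{ab^{-1}}.\]
The letter $E_{ab}$ also denotes the automorphism which sends $a$ to $ab$ and fixes $X^\pm\smallsetminus\{a^{\pm1}\}$. Thus each finite word $W$ determines an automorphism $\varPsi(W)$. For example, $\w_{ab}=E_{ba}E_{a^{-1}b}E_{b^{-1}a}^{-1}$ acts by $a\mapsto b^{-1}$, $b\mapsto a$.

\subsection{The admissible set $\mathcal S$}

If $a=x_i^{\pm1}$ and $b=x_j^{\pm1}$, we call $i$ the {\it first index} and $j$ the {\it second index} of $E_{ab}$. A {\it chain} in a word $f$ is a strictly increasing or strictly decreasing sequence of positions $s_1,s_2,\dots$ such that the second index of each $f(s_k)$ is the first index of $f(s_{k+1})$. The set $\mathcal S$ of \cite[Section 4.1]{BS} consists of the words in which
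\begin{itemize}
\item[(S1)] each number is the first index at only finitely many positions, and
\item[(S2)] every chain is finite.
\end{itemize}
Both conditions survive concatenation, inversion and deletion of letters, so $\mathcal S$ is admissible.

Put $G=\BF(\E;\mathcal S)$. Let $G_n$ be the subgroup of elements of $G$ represented by a word all of whose first indices are at least $n$. By (B1), this word can always be taken in $\mathcal S$.

\subsection{The homomorphism $\varPsi:G\to\Aut(F_\omega)$}

For $f\in\mathcal S$, let $C(f,n)$ be the union of all increasing chains whose initial letter has first index $n$. This set is finite by (S1), (S2) and K\"onig's lemma.

\begin{lemma}\label{stable}
The element $x_n\varPsi(f|_D)$ is the same for all finite sets of positions $D\supseteq C(f,n)$.
\end{lemma}

\begin{proof}
Apply the letters of $f|_D$ to $x_n$ one after another. By induction, the element obtained just before position $s$ involves only $x_n$ and generators $x_j$ for which $j$ is the second index at an earlier position of $C(f,n)$. So the letter at $s$ has no effect unless $s\in C(f,n)$.
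\end{proof}

Hence, for $g\in G$ and $u\in F_\omega$, the element $u\varPsi(\varphi_A(g))$ is independent of $A$ once $A$ is large enough. We call it $u\varPsi(g)$. Taking $A$ large shows that $\varPsi(g)$ is an endomorphism and that $\varPsi(gh)=\varPsi(g)\varPsi(h)$. So we have a homomorphism $\varPsi:G\to\Aut(F_\omega)$, which by Lemma~\ref{stable} is the one of \cite[Section 4.3]{BS}. Note that $\varPsi(G_{n+1})$ fixes $X_n$.

\subsection{Nielsen's method}

We need only the classical form of this method; compare \cite[Chapter I, Section 2]{LS}. Let $(u_1,\dots,u_r)$ be a basis of a subgroup $H\leqslant F(X)$. A {\it multiplication} replaces $u$ by $uv$ (and $u^{-1}$ by $(uv)^{-1}$), where $u=u_i^{\pm1}$, $v=u_j^{\pm1}$ and $i\neq j$. For a tuple of the form $(x_i\alpha)$ this amounts to replacing $\alpha$ by some $E_{ab}\alpha$. We call the multiplication {\it proper} if $|u|\geqslant2$ and some cancellation occurs in $uv$.

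\begin{lemma}\label{Nielsen}
Finitely many proper multiplications lead to a tuple which contains, up to inversion, every element of $X\cap H$.
\end{lemma}

\begin{proof}
Number the reduced words in the finitely many generators involved, first by length and then lexicographically. Let $\ell(u)$ be the number of the initial segment of $u$ of length $\lceil|u|/2\rceil$. Among the tuples that can be reached, choose one minimizing first $\sum|u_i|$ and then $\sum(\ell(u_i)+\ell(u_i^{-1}))$.

Let $u,v,w$ be entries or inverses of entries, with $uv\neq1\neq vw$. At most half of each factor cancels in $uv$ and in $vw$. For distinct factors this holds because a multiplication that shortens an entry is proper; for equal factors, less than half cancels.

Suppose that the two cancellations together consume $v$. Then $u,w\neq v$, and we have reduced expressions $u=u'p^{-1}$, $v=pq^{-1}$, $w=qw'$ with $1\leqslant|p|=|q|\leqslant|u'|,|w'|$ and $p\neq q$. Inverting the product $uvw$ if necessary, assume that $q$ precedes $p$. The replacement of $u$ by $uv=u'q^{-1}$ is proper, preserves $|u|$ and $\ell(u)$, and lowers $\ell(u^{-1})$. This contradicts minimality.

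So in a reduced product of entries and their inverses, every factor retains at least one symbol. If the product lies in $X$, it therefore has a single factor.
\end{proof}

We deduce a relative form of the density lemma \cite[Chapter I, Proposition 4.1]{LS}.

\begin{lemma}\label{density}
Suppose that $\alpha\in\Aut(F_\omega)$ fixes $X_n$, and let $m>n\geqslant0$. There is a finite word $W$, with all first indices greater than $n$, such that $\varPsi(W)\alpha^{-1}$ fixes $X_m$.
\end{lemma}

\begin{proof}
Choose $r>m$ with $X_m\subseteq\langle x_1\alpha^{-1},\dots,x_r\alpha^{-1}\rangle$ and apply Lemma~\ref{Nielsen} to this tuple. The first $n$ entries have length one and are never altered. At the end $x_{n+1},\dots,x_m$ occur, up to inversion, in the other places.

The three multiplications in $\w_{ab}$ interchange two entries up to inversion, and performing them twice inverts both entries. Using these moves on the places $n+1,\dots,r$, we put $x_j$ in place $j$ for $n<j\leqslant m$, correcting signs with the help of place $r$. The multiplications performed, written from right to left, form $W$.
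\end{proof}

\subsection{The surjectivity of $\varPsi$}\label{surj}

The next proof is modeled on the familiar factorization of a permutation of $\N$ into two permutations, each preserving a partition into finite intervals, and on its analogue for infinite matrices due to Vermes \cite{V}. Nielsen transformations and triangular automorphisms in infinite rank were studied earlier by Cohen \cite{Co}.

\begin{theorem}\label{onto}
Every $\alpha\in\Aut(F_\omega)$ equals $\varPsi(f')^{-1}\varPsi(f)$ for some words $f,f'\in\mathcal S$, each finite or of order type $-\N$. In particular, $\varPsi$ is surjective.
\end{theorem}

\begin{proof}
Put $\alpha_0=\alpha$ and $n_0=0$. Suppose that we have finite words $W_1,\dots,W_{k-1}$ and an automorphism $\alpha_{k-1}$ fixing $X_{n_{k-1}}$. Choose $n_k>n_{k-1}$ exceeding all indices in these words. Lemma~\ref{density} gives a finite word $W_k$, with all first indices greater than $n_{k-1}$, such that
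\[\alpha_k:=\varPsi(W_k)\,\alpha_{k-1}^{-1}\]
fixes $X_{n_k}$. Set
\[f=\cdots W_5W_3W_1,\qquad f'=\cdots W_6W_4W_2.\]

Condition (S1) holds because $n_k\to\infty$. If $l\geqslant k+2$, every first index in $W_l$ exceeds $n_{k+1}$, and hence every index in $W_k$. So a chain in $f$ or $f'$ that starts in $W_k$ stays within the finite words $W_j$ with $j\leqslant k$. This proves (S2).

From $\alpha_k=\varPsi(W_k)\,\alpha_{k-2}\,\varPsi(W_{k-1})^{-1}$ we get
\[\varPsi(W_{2k}\cdots W_4W_2)\,\alpha=\alpha_{2k}\,\varPsi(W_{2k-1}\cdots W_3W_1).\]
Let $x\in X$. For large $k$, it is fixed by $\alpha_{2k}$ and by the parts of $f$ and $f'$ omitted from this formula. Hence $x\varPsi(f')\alpha=x\varPsi(f)$.
\end{proof}

\subsection{The topology $\mathfrak T$}

As in \cite[Section 4.7]{BS}, a basis of neighborhoods of $1$ for the topology $\mathfrak T$ on $G$ consists of the subgroups
\[\mathcal U_{Y,A}=\{g\in G\mid \varphi_A(g)=1\text{ and }\varPsi(g)\text{ fixes }Y\},\qquad Y\subset X\text{ finite}.\]
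This is the coarsest topology making $\varPsi$ and all $\varphi_A$ continuous, where $\Aut(F_\omega)$ has the topology of pointwise convergence and $\mathcal F(A)$ is discrete. So it is a group topology in which $\ker\varPsi$ is closed. By the construction of $\varPsi$, the finite words $\varphi_A(g)$ converge to $g$ as $A$ grows. Thus $\mathfrak T$ is admissible.

\subsection{The relations and the main theorems}\label{main}

The following relations hold in $\Aut(F_\omega)$, as one sees by evaluating on $X$:
\begin{itemize}
\item[($\R1$)] $E_{ab}^{-1}=E_{ab^{-1}}$;
\item[($\R2$)] $[E_{ab},E_{cd}]=1$ if $a\neq c,d^{\pm1}$ and $b\neq c^{\pm1}$;
\item[($\R3$)] $[E_{ab},E_{bc}]=E_{ac}$ if $a\neq c^{\pm1}$;
\item[($\R4$)] $\w_{ab}^{-1}E_{cd}\w_{ab}=E_{c\sigma,d\sigma}$, where $\sigma=\varPsi(\w_{ab})$;
\item[($\R5$)] $\w_{ab}^4=1$.
\end{itemize}
Let $\Rf\subset G$ be the set of the corresponding relators.

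\begin{theorem}\label{topological}
The subgroup generated by the relators $(\R3)$ is $\mathfrak T$-dense in $\ker\varPsi$. Consequently
\[\ker\varPsi=\overline{\langle\!\langle\Rf\rangle\!\rangle_G}^{\,\mathfrak T},\]
and $(\E,\mathcal S,\mathfrak T,\Rf)$ is a generalized presentation of $\Aut(F_\omega)$ of type $\aleph_0$.
\end{theorem}

\begin{proof}
Let $g\in\ker\varPsi$, and let $Y$ and $A$ be given. Choose $t\in X$ whose index does not occur in $A$. In the finite word $\varphi_A(g)$, replace every letter $E_{ab}$ by
\[E_{ab}\,[E_{at},E_{tb}]^{-1}.\]
The result $h$ is a product of inverses of relators $(\R3)$, so $\varPsi(h)=1=\varPsi(g)$. No inserted letter lies in $A$, so $\varphi_A(h)=\varphi_A(g)$. Hence $h\in g\,\mathcal U_{Y,A}$. The other claims follow since $\varPsi$ is surjective and $\ker\varPsi$ is a closed normal subgroup containing $\Rf$.
\end{proof}

Relators with such an auxiliary generator $t$ appear in \cite[Remark 4.8.12]{BS}. There they show that $\ker\varPsi$ is not closed in the topology defined by the $\varphi_A$ alone.

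\medskip
The algebraic description also involves infinite relators. Let $e=E_{ab}$. A word $\beta\in\mathcal S$ is {\it $e$-admissible} if neither index of $e$ is a first index in $\beta$. In that case let $\beta_e$ be the result of making all substitutions
\[E_{ca}\rightsquigarrow E_{cb^{-1}}E_{ca},\qquad E_{ca^{-1}}\rightsquigarrow E_{ca^{-1}}E_{cb}\]
in $\beta$. The number of positions with a given first index at most doubles, and no chain continues after an inserted letter. So $\beta_e\in\mathcal S$. The equation $\varPsi(e\beta)=\varPsi(\beta_ee)$ is checked directly when $\beta$ is one letter. It follows for finite $\beta$, and then for all $\beta$ by Lemma~\ref{stable}.

Let $\R$ consist of $\Rf$ and all the elements $e\beta e^{-1}\beta_e^{-1}$. Thus $\R\subseteq\ker\varPsi$. A product of elements of $G$ is {\it $(G_n)$-admissible} if, for each $n$, only finitely many factors lie outside $G_n$. By an {\it $\R$-product over} an ordered set $I$ we mean a $(G_n)$-admissible product
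\[\prod_{i\in I}f_i^{-1}r_i^{\pm1}f_i,\qquad f_i\in G,\ r_i\in\R.\]

\begin{theorem}\label{algebraic}
The kernel of $\varPsi$ is the set of all $UV$ with $U,V\in G$, where $U$ is an $\R$-product over $\N$ or a finite set, and $V$ is an $\R$-product over $-\N$ or a finite set. Moreover, one can always take $V=1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{algebraic} about $\ker\varPsi$}\label{kernel}

Put $K_n=G_n\cap\ker\varPsi$ and $N_n=\langle\!\langle\R\cap G_n\rangle\!\rangle_{G_n}\leqslant K_n$. The next two lemmas use the rewriting steps of \cite[Lemmas 4.10.2 and 4.11.1]{BS}. We carry out both at one level $n$ before going on to the next. In this way no new infinite word arises in the limit, so there is no condition (S2) to verify for it.

\begin{lemma}\label{split}
Every element of $G_n$ is congruent modulo $N_n$ to a product $hW$, where $h\in G_{n+1}$ and $W$ is a finite word with all first indices at least $n$.
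\end{lemma}

\begin{proof}
Represent the element by $f\in\mathcal S$ with all first indices at least $n$, and use induction on $|C(f,n)|$. If $C(f,n)$ is empty, then $f\in G_{n+1}$.

Otherwise write $f=\delta e\beta$, where $e$ is the letter at the last position $s$ of $C(f,n)$. One of the chains defining $C(f,n)$ ends at $s$. A letter of $\beta$ whose first index is an index of $e$ could either prolong this chain or replace its last term, contrary to the choice of $s$. So $\beta$ is $e$-admissible and $f\equiv\delta\beta_e\,e$ modulo $N_n$.

The words $\beta$ and $\beta_e$ have the same set of first indices. Since $C(f,n)$ does not meet $\beta$, it follows that $C(\delta\beta_e,n)$ does not meet $\beta_e$. It therefore equals $C(f,n)\smallsetminus\{s\}$, and the induction hypothesis applies to $\delta\beta_e$.
\end{proof}

\begin{lemma}\label{step}
$K_n=N_nK_{n+1}$.
\end{lemma}

\begin{proof}
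Let $g\in K_n$ and write $g\equiv hW$ as in Lemma~\ref{split}. Then $\varPsi(W)=\varPsi(h)^{-1}$ fixes $X_n$. Choose $m\geqslant n+3$ exceeding all indices in $W$. We apply Proposition~\ref{stabilizer} twice, with $Y\cup Z=X_m$. For $Z=X_n$, it gives a finite word $W'$ with $\varPsi(W')=\varPsi(W)$, whose indices are at most $m$ and whose first indices exceed $n$. For $Z=X_{n-1}$, it gives $W\equiv W'$ modulo $N_n$. So $g\equiv hW'\in K_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $g\in\ker\varPsi=K_1$. Repeated use of Lemma~\ref{step} gives $\rho_n\in N_n$ such that $g\in\rho_1\cdots\rho_nK_{n+1}$ for all $n$. Each $\rho_n$ is a finite product of conjugates of elements of $\R^{\pm1}$, all of these conjugates lying in $G_n$. So $U=\rho_1\rho_2\cdots$ is an $\R$-product. For any $A$, the map $\varphi_A$ is trivial on $G_{n+1}$ when $n$ is large, and then
\[\varphi_A(U)=\varphi_A(\rho_1\cdots\rho_n)=\varphi_A(g).\]
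By (B2) we have $U=g$. In particular $U\in G$.

Conversely, let $g\in G$ be an $\R$-product over $\N$, $-\N$ or a finite set. Given $n$, we split off finitely many factors and write $g=kh$ or $g=hk$, where $k\in\ker\varPsi$ and all first indices in $h$ exceed $n$. Since $g,k\in G$, we have $h\in G$, and so $h\in G_{n+1}$. Thus $\varPsi(g)=\varPsi(h)$ fixes $X_n$. As $n$ is arbitrary, $g\in\ker\varPsi$.
\end{proof}

\section{Appendix A: Stabilizers in $\SAut(F_n)$ by folding}

\subsection{The presentation}

Let $\SAut(F_n)$ be the group of automorphisms of $F_n$ that have determinant $1$ on the abelianization. We quote Gersten's theorem, with $(\R4)$ in the corrected form noted in \cite[Appendix A]{BS}.

\begin{theorem}[{\cite[Theorem 1.4]{G}}]\label{Gersten}
For $n\geqslant3$, the generators $E_{ab}$ with $a,b\in X_n^\pm$ and the relations $(\R1)$--$(\R5)$ among them form a presentation of $\SAut(F_n)$.
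\end{theorem}

Let $Y,Z$ be disjoint finite subsets of $X$ with $|Y|\geqslant3$. Put $F=F(Y\cup Z)$, and let $P\leqslant\Aut(F)$ be the group of automorphisms fixing $Z$. Let $\varGamma$ be the group with generators $E_{ab}$, where $a\in Y^\pm$ and $b\in(Y\cup Z)^\pm$, and with those relations $(\R1)$--$(\R5)$ in which no other letters occur.

\begin{prop}\label{stabilizer}
The natural map $\pi:\varGamma\to P\cap\SAut(F)$ is an isomorphism.
\end{prop}

This was derived in \cite[Appendix A]{BS} from McCool's theorem on stabilizers \cite{Mc}; see also Sadofschi Costa \cite[Section 2]{SC}. We construct the inverse of $\pi$ directly, by a confluence argument for Stallings folds \cite{St}. Wade \cite{W} used folds to find generators of $P$, and he reports that Carette's thesis uses them to present automorphism groups of free products.

\subsection{The subgroups $Q$ and $T$}

Let $\iota\in P$ invert one element of $Y$ and fix the others. Renaming subscripts by $\iota$ permutes the generators and the relations of $\varGamma$. So we can form $\widehat\varGamma=\varGamma\rtimes\langle\iota\rangle$ and extend $\pi$ to $\pi:\widehat\varGamma\to P$. Since $\iota$ has determinant $-1$, it suffices to show that this extension is bijective. We let $\widehat\varGamma$ act on $F$ through $\pi$, and we write $g\alpha$ for $\pi(g)\alpha$ when $g\in\widehat\varGamma$ and $\alpha\in P$.

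The group $\widehat\varGamma$ is generated by its subgroups
\[Q=\langle\,\iota,\ E_{ab}\mid a,b\in Y^\pm\rangle,\qquad T=\langle E_{az}\mid a\in Y^\pm,\ z\in Z\rangle.\]
By Theorem~\ref{Gersten}, $\pi$ maps $Q$ isomorphically onto $\Aut(F(Y))$. By $(\R2)$, generators of $T$ with different $a$ commute. Hence $\pi$ maps $T$ isomorphically onto the group of all automorphisms of the form
\[a\,t=t_{a^{-1}}^{-1}\,a\,t_a\qquad(a\in Y^\pm,\ t_a\in F(Z)),\]
which is a direct product of $2|Y|$ copies of $F(Z)$. The elements of $Q$ that permute $Y^\pm$ form the subgroup generated by $\iota$ and the $\w_{ab}$. By $(\R4)$ they normalize $T$.

\begin{lemma}\label{lift}
The map $\pi$ is injective on the set $D=\bigcup_{q\in Q}q^{-1}Tq$.
\end{lemma}

\begin{proof}
We first show that, for $t\in T$ and $E_{ab}\in Q$,
\begin{equation}\label{conj}
t_a=t_{b^{-1}}\ \Longrightarrow\ E_{ab}\,t\,E_{ab}^{-1}\in T.
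\end{equation}
The elements with $t_a=t_{b^{-1}}$ form the subgroup generated by the elements $E_{cz}$ with $c\neq a,b^{\pm1}$, the elements $E_{bz}$, and the elements $E_{az}E_{b^{-1}z}$. Those of the first kind commute with $E_{ab}$ by $(\R2)$. For the others, $(\R3)$ gives
\[E_{ab}E_{bz}E_{ab}^{-1}=E_{az}E_{bz},\qquad E_{ab}(E_{az}E_{b^{-1}z})E_{ab}^{-1}=E_{b^{-1}z}.\]

Since $\pi$ is injective on $T$, it now suffices to prove that $\pi(q^{-1}tq)=\pi(t')$, with $q\in Q$ and $t,t'\in T$, implies $q^{-1}tq\in T$. By Lemma~\ref{Nielsen}, proper multiplications turn the tuple $(yq)_{y\in Y}$ into a signed permutation of $Y$. We use induction on their number. If none is needed, $q$ normalizes $T$.

For any $a\in Y^\pm$, the equation $a\,tq=a\,qt'$ reads $t_{a^{-1}}^{-1}(aq)\,t_a=(aq)t'$. Comparing the maximal terminal segments in $F(Z)$ gives $t_a=t'_c$, where $c$ is the last symbol of the reduced word $aq$. Now let the first multiplication replace $q$ by $E_{ab}q$. There is cancellation in $(aq)(bq)$, so $aq$ and $b^{-1}q$ have the same last symbol. Hence $t_a=t_{b^{-1}}$. By (\ref{conj}), the induction hypothesis applies to
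\[q^{-1}tq=(E_{ab}q)^{-1}\,(E_{ab}tE_{ab}^{-1})\,(E_{ab}q).\qedhere\]
\end{proof}

For $\alpha,\beta\in P$ with $\alpha\beta^{-1}\in\pi(D)$, we denote the unique preimage of $\alpha\beta^{-1}$ in $D$ by $d(\alpha,\beta)$.

\subsection{Graphs and stems}

We consider finite connected graphs $\varDelta$ with a base vertex $o$. Oriented edges are labeled by $(Y\cup Z)^\pm$, and opposite edges have inverse labels. For $\alpha\in P$, we call $\varDelta$ an {\it $\alpha$-graph} if
\begin{itemize}
\item[(G1)] reading labels maps $\pi_1(\varDelta,o)$ isomorphically onto $F(Y)\alpha$, and
\item[(G2)] every edge lies on a closed path at $o$ whose label is a reduced word.
\end{itemize}
An example is the wedge of circles spelling the reduced words $y\alpha$, $y\in Y$.

A {\it fold} identifies two edges with the same origin and the same label. It is surjective on fundamental groups, and so it takes $\alpha$-graphs to $\alpha$-graphs. A graph admitting no fold is {\it folded}; its reduced paths have reduced labels. A folded graph satisfying (G2) is determined by the subgroup it represents \cite{St}. So there is exactly one folded $\alpha$-graph $\varDelta_\alpha$, and it depends only on $F(Y)\alpha$.

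A {\it stem} of an $\alpha$-graph $\varDelta$ is a connected subgraph $S\ni o$ with all labels in $Z^\pm$. It is a tree, by (G1) and because $F(Y)\alpha\cap F(Z)=1$. Let $\alpha_S$ be the endomorphism of $F$ which fixes $Z$ and is given on $F(Y)$ by
\[F(Y)\xrightarrow{\ \alpha\ }F(Y)\alpha\cong\pi_1(\varDelta,o)\cong\pi_1(\varDelta/S,o)\xrightarrow{\ \text{label}\ }F.\]
In other words, we take a closed path representing $u\alpha$ and obtain $u\alpha_S$ by reading it with the edges of $S$ skipped.

\begin{lemma}\label{stem}
Let $S$ be a stem and $M$ the largest stem of an $\alpha$-graph $\varDelta$. Then $\alpha_S\in P$, the graph $\varDelta/S$ is an $\alpha_S$-graph, and
\begin{equation}\label{cocycle}
d(\alpha,\alpha_M)=d(\alpha,\alpha_S)\,d(\alpha_S,\alpha_M),
\end{equation}
all three terms being defined.
\end{lemma}

\begin{proof}
Extend $M$ to a maximal tree. By (G1), the associated basis of $\pi_1(\varDelta,o)$ has labels $(yq\alpha)_{y\in Y}$ for some $q\in Q$. In each basis loop, the edges of $S$ form an initial and a terminal segment. Therefore $q\alpha=tq\alpha_S$ for some $t\in T$. So $\alpha_S\in P$ and $d(\alpha,\alpha_S)=q^{-1}tq$. The same $q$ serves for $M$. Hence $d(\alpha,\alpha_S)^{-1}d(\alpha,\alpha_M)$ lies in $q^{-1}Tq\subseteq D$, which proves (\ref{cocycle}).

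Condition (G1) for $\varDelta/S$ holds since $\alpha_S$ is injective. For (G2), cut the closed paths with reduced labels in $\varDelta$ at each visit to a vertex of $S$.
\end{proof}

\subsection{Proof of Proposition~\ref{stabilizer}}

We define $\theta:P\to\widehat\varGamma$ with $\pi(\theta(\alpha))=\alpha$, by induction on the number of edges of $\varDelta_\alpha$. Let $M$ be the largest stem of $\varDelta_\alpha$.

Suppose that $M=\{o\}$. Attaching at $o$ a loop for each $z\in Z$ gives a folded graph representing all of $F$. So every $y\in Y$ labels a loop at $o$, and since $\varDelta_\alpha$ is folded and connected, it has no other edges. Thus $F(Y)\alpha=F(Y)$, and we let $\theta(\alpha)$ be the preimage of $\alpha$ in $Q$.

If $M\neq\{o\}$, then $\varDelta_{\alpha_M}$ is obtained by folding $\varDelta_\alpha/M$ and has fewer edges than $\varDelta_\alpha$. We put $\theta(\alpha)=d(\alpha,\alpha_M)\,\theta(\alpha_M)$.

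\medskip
{\it Claim. For every $\alpha\in P$ and every stem $S$ of any $\alpha$-graph $\varDelta$, we have}
\[\theta(\alpha)=d(\alpha,\alpha_S)\,\theta(\alpha_S).\]

We use induction on the number of edges of $\varDelta$. The case $S=\{o\}$ is trivial, so assume that $S$ has an edge. Let $M$ now be the largest stem of $\varDelta$.

{\it Case 1: $S=M$.} If $\varDelta$ is folded, the claim is the definition of $\theta$. Otherwise perform one fold $\varDelta\to\varDelta'$. The two edges involved have the same origin and label, so by maximality both or neither lie in $M$. Hence the image $M'$ of $M$ is a stem, and an edge of $\varDelta$ maps into $M'$ exactly when it lies in $M$. Thus $\alpha_{M'}=\alpha_M$, and the induction hypothesis for $\varDelta'$ gives the claim.

{\it Case 2: $S\neq M$.} The induction hypothesis for the stem $M/S$ of $\varDelta/S$ gives $\theta(\alpha_S)=d(\alpha_S,\alpha_M)\,\theta(\alpha_M)$. Together with Case~1 and (\ref{cocycle}), this proves the claim.

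\medskip
It remains to show that $\theta(g\alpha)=g\,\theta(\alpha)$ for $g\in Q\cup T$. As $Q\cup T$ generates $\widehat\varGamma$ and $\theta(1)=1$, this gives $\theta(\pi(g))=g$ for all $g\in\widehat\varGamma$, so that $\pi$ is bijective.

Let $q\in Q$. Then $\varDelta_{q\alpha}=\varDelta_\alpha$. For the largest stem $M$ of this graph we have $(q\alpha)_M=q\alpha_M$ and $d(q\alpha,q\alpha_M)=q\,d(\alpha,\alpha_M)\,q^{-1}$. So $\theta(q\alpha)=q\,\theta(\alpha)$ follows from the definition by induction.

Finally, no $y\alpha$ lies in $F(Z)$. So we can write $\alpha=t_0\beta$, where $t_0\in T$ and every reduced word $y\beta$, $y\in Y$, begins and ends in $Y^\pm$. For any $t\in T$, the largest stem $M$ of the wedge of circles spelling the words $y\,t\beta$ satisfies $(t\beta)_M=\beta$. The Claim gives $\theta(t\beta)=t\,\theta(\beta)$. Therefore $\theta(t\alpha)=tt_0\,\theta(\beta)=t\,\theta(\alpha)$. \hfill$\Box$

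\section{Appendix B: Free groups of uncountable rank}

\subsection{A generalized presentation of $\Aut(F(X))$}

The definitions of $\E$, $\mathcal S$, $\varPsi$, $\mathfrak T$ and $\Rf$ do not use the order of the indices, so they make sense for any infinite basis $X$.

\begin{theorem}
For every infinite set $X$, the tuple $(\E,\mathcal S,\mathfrak T,\Rf)$ is a generalized presentation of $\Aut(F(X))$ of type $|X|$.
\end{theorem}

\begin{proof}
The computation of the kernel in Theorem~\ref{topological} uses only that $X$ is infinite. So it remains to prove that $\varPsi$ is surjective when $X$ is uncountable.

First consider a basis $Z\sqcup\{x_1,x_2,\dots\}$, with $Z$ arbitrary, and an automorphism fixing $Z$. It is the image of a word in $\mathcal S$ having no letter $E_{ab}$ with $a\in Z^\pm$. Indeed, in Lemma~\ref{density} we add to the tuple the finitely many elements of $Z$ needed to generate $X_m$. They have length one and are never altered. The proof of Theorem~\ref{onto} then applies, with $Z$ ignored in the choice of the $n_k$, because no chain continues after a letter $E_{ab}$ with $b\in Z^\pm$.

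Now let $\alpha\in\Aut(F(X))$, and call $Z\subseteq X$ {\it invariant} if $F(Z)\alpha=F(Z)$. Every countable subset lies in a countable invariant one: repeatedly adjoin the generators occurring in $x\alpha^{\pm1}$ for the elements $x$ already chosen. Unions of invariant sets are invariant. Hence $X$ is the union of an increasing sequence $(Z_\xi)_{\xi<|X|}$ of invariant sets, continuous at limit ordinals, with $Z_0=\emptyset$ and every $Z_{\xi+1}\smallsetminus Z_\xi$ countably infinite.

Apply the previous observation to the automorphism of $F(Z_{\xi+1})$ which fixes $Z_\xi$ and agrees with $\alpha$ on $Z_{\xi+1}\smallsetminus Z_\xi$. We obtain a word $f_\xi\in\mathcal S$ in letters $E_{ab}$ with $a\in(Z_{\xi+1}\smallsetminus Z_\xi)^\pm$ and $b\in Z_{\xi+1}^\pm$. Let $f$ be the concatenation of the $f_\xi$ in increasing order. It satisfies (S1). Along a chain the ordinal $\xi$ cannot increase, so an infinite chain would eventually stay in a single $f_\xi$. Thus $f\in\mathcal S$.

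An element $x\in Z_{\xi+1}\smallsetminus Z_\xi$ is fixed by the part of $f$ before $f_\xi$. It is sent by $f_\xi$ to $x\alpha\in F(Z_{\xi+1})$, which the rest of $f$ fixes. So $\varPsi(f)=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} O.~Bogopolski and W.~Singhof, {\it Generalized presentations of infinite groups, in particular of $\Aut(F_\omega)$}, arXiv:1107.1332 (2011). Our references follow the numbering of this version.

\bibitem{CC} J.~W.~Cannon and G.~R.~Conner, {\it The combinatorial structure of the Hawaiian earring group}, Topology Appl. {\bf 106} (2000), 225--271.

\bibitem{Co} R.~Cohen, {\it Classes of automorphisms of free groups of infinite rank}, Trans. Amer. Math. Soc. {\bf 177} (1973), 99--120.

\bibitem{G} S.~M.~Gersten, {\it A presentation for the special automorphism group of a free group}, J. Pure Appl. Algebra {\bf 33} (1984), 269--279.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, {\it Combinatorial Group Theory}, Springer, 1977.

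\bibitem{Mc} J.~McCool, {\it Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra {\bf 35} (1975), 205--213.

\bibitem{SC} I.~Sadofschi Costa, {\it The complex of partial bases of a free group}, arXiv:1711.09954.

\bibitem{St} J.~R.~Stallings, {\it Topology of finite graphs}, Invent. Math. {\bf 71} (1983), 551--565.

\bibitem{V} P.~Vermes, {\it Multiplicative groups of row- and column-finite matrices}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. {\bf 5} (1962), 15--23.

\bibitem{W} R.~D.~Wade, {\it Folding free-group automorphisms}, arXiv:1111.6794.

\end{thebibliography}

\end{document}
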